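# Grothendieck duality extends to homotopy categories of Gorenstein modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** For arbitrary rings Λ and Γ, we prove that an equivalence K(Proj Λ) ≃ K(Inj Γ) which lifts to dg categories and respects total acyclicity extends to a triangle equivalence K(GProj Λ) ≃ K(GInj Γ). For Noether algebras of any Krull dimension, total acyclicity is respected automatically. This gives a necessary and sufficient condition for the conclusion of a theorem of Asadollahi, Hafezi and Salarian. It also answers their question whether their equivalence extends that of Iyengar and Krause.

## 1. Introduction

Modules are left modules unless stated otherwise, and complexes are cohomological. For an additive category 𝒳, we write C(𝒳) for the dg category of complexes and K(𝒳) = H⁰C(𝒳). Dg categories may be large. A *Noether algebra* is a module-finite algebra over a commutative noetherian ring, of possibly infinite Krull dimension.

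An acyclic complex X of projectives is *totally acyclic* if Hom(X,Q) is acyclic for every projective Q. An acyclic complex Y of injectives is *totally acyclic* if Hom(E,Y) is acyclic for every injective E. Their cycles form the categories GProj and GInj of Gorenstein projective and Gorenstein injective modules.

### Previous results

Let R be commutative noetherian with a dualizing complex D. Here D is a bounded complex of injectives, which forces dim R < ∞. Iyengar and Krause [IK] proved that D⊗− : K(Proj R) → K(Inj R) is an equivalence, and gave a noncommutative version.

An equivalence K(GProj R) ≃ K(GInj R) restricting to some equivalence K(Proj R) ≃ K(Inj R) is known in the following cases.

* R is left Gorenstein (Chen [Ch, Theorem B]). For commutative Gorenstein rings of finite dimension, Chen's equivalence extends D⊗−.
* R is commutative noetherian with a dualizing complex (Asadollahi, Hafezi and Salarian [AHS, Theorem 5.3.9]). They state in §5.3 that they do not know whether their equivalence extends D⊗−.
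* R has finite Gorenstein weak global dimension (Wang and Estrada [WE]). This includes left Gorenstein rings.

There is also a conditional result for virtually Gorenstein rings [HRYY].

### New results

Call a triangle equivalence Φ: K(𝒳) → K(𝒳′) *algebraic* if it is induced by a finite zigzag of quasi-equivalences between C(𝒳) and C(𝒳′). An equivalence given by tensoring with a complex of bimodules is algebraic. A functor *extends* Φ if its restriction is isomorphic to Φ as a triangle functor.

**Theorem A.** *Let Λ and Γ be any rings. Every algebraic equivalence K(Proj Λ) → K(Inj Γ) that identifies the totally acyclic complexes extends to a triangle equivalence K(GProj Λ) → K(GInj Γ).*

For R commutative noetherian, call D ∈ Dᵇ(mod R) *pointwise dualizing* if $D_{\mathfrak p}$ is dualizing over $R_{\mathfrak p}$ for every prime 𝔭. The cohomology of D is bounded, but its injective dimension may be infinite.

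**Theorem B.** *Let Λ and Γ be Noether algebras, over possibly different base rings. Every algebraic equivalence K(Proj Λ) → K(Inj Γ) extends to a triangle equivalence K(GProj Λ) → K(GInj Γ). Moreover, the following are equivalent.*

(a) *There is a triangle equivalence K(GProj Λ) ≃ K(GInj Γ) restricting to an equivalence K(Proj Λ) ≃ K(Inj Γ).*

(b) *There is a triangle equivalence K(Proj Λ) ≃ K(Inj Γ).*

(c) *There is a triangle equivalence* $D^b(\operatorname{mod}\Lambda^{op})^{op}\simeq D^b(\operatorname{mod}\Gamma)$.

*If Λ = Γ = R is commutative, they are also equivalent to:*

(d) *R has a pointwise dualizing complex.*

The equivalences in (a)–(c) are not assumed to be linear or algebraic. Thus (d) describes exactly the commutative noetherian rings for which the conclusion of [AHS, Theorem 5.3.9] holds.

**Theorem C.** *Let Λ be right noetherian and Γ left noetherian. Let D be a bounded below complex of Γ-Λ-bimodules with Γ-injective terms, such that* $\mathrm{RHom}_{\Lambda^{op}}(-,D)$ *is an equivalence as in* (c). *Assume that D is bounded, or that Λ and Γ are Noether algebras. Then* $D\otimes_\Lambda-$ *is an equivalence K(Proj Λ) → K(Inj Γ), and it extends to a triangle equivalence K(GProj Λ) → K(GInj Γ).*

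Theorem C covers the noncommutative dualizing complexes of [IK]. It also covers every module-finite algebra over a ring with a pointwise dualizing complex. In the setting of [AHS] our extension is their functor, so their question has a positive answer (Remark 2.4). Section 5 derives the equivalences of Chen and of Wang and Estrada from Theorem A.

The idea of using complete resolutions in the category of complexes is taken from [AHS]. Our main new step is to describe these resolutions using only the dg category C(Proj Λ) and its totally acyclic objects, with no reference to the terms of a complex. This description is a form of the Koszul duality between complexes and filtered objects (compare [Ar]).

## 2. The extension theorem

Let ℰ be an idempotent complete Frobenius exact category, with projective-injective objects 𝒫. Let 𝒯(ℰ) ⊂ K(𝒫) consist of the complexes obtained by splicing conflations of ℰ. We use the following standard fact [Kr2, §4.4].

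**(2.1)** 𝒯(ℰ) is a triangulated subcategory closed under isomorphisms. The cycle functor Z⁰ is a triangle equivalence from 𝒯(ℰ) to the stable category of ℰ.

Over any ring, GProj and GInj are such categories, with 𝒫 = Proj and 𝒫 = Inj respectively. In both cases 𝒯(ℰ) consists of the totally acyclic complexes. So Theorem A is a special case of the next result.

**Theorem 2.1.** *Let ℰ and ℰ′ be idempotent complete Frobenius categories. Every algebraic equivalence Φ: K(𝒫) → K(𝒫′) that identifies 𝒯(ℰ) with 𝒯(ℰ′) extends to a triangle equivalence K(ℰ) → K(ℰ′).*

### 2.1. The stable category of complexes

Let Ch(ℰ) be the category of complexes and chain maps, with degreewise conflations. For a family $G=(G_j)_{j\in\mathbb Z}$ in ℰ, define a complex ΔG by

$$(\Delta G)^j=G_j\oplus G_{j-1},\qquad \partial(x,y)=(0,x).$$

Up to isomorphism, these are exactly the contractible complexes. We have

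$$\mathrm{Hom}(\Delta G,X)=\prod_j\mathrm{Hom}(G_j,X^j),\qquad \mathrm{Hom}(X,\Delta G)=\prod_j\mathrm{Hom}(X^{j+1},G_j).$$

So ΔQ is projective and injective in Ch(ℰ) when all $Q_j$ lie in 𝒫. Deflations $Q_j\to X^j$ give a deflation ΔQ → X, and dually for inflations. Hence Ch(ℰ) is an idempotent complete Frobenius category whose projective objects are these ΔQ.

Write St(ℰ) for the stable category of Ch(ℰ), and Σ for its suspension. The inclusion Ch(𝒫) ⊂ Ch(ℰ) induces a triangle functor ι: K(𝒫) → St(ℰ). Let 𝒩(ℰ) be the class of objects isomorphic in St(ℰ) to contractible complexes.

**Lemma 2.2.** *Let Θ: St(ℰ) → St(ℰ′) be a triangle equivalence identifying 𝒩(ℰ) with 𝒩(ℰ′). Then Θ induces a triangle equivalence K(ℰ) → K(ℰ′). If Θι ≅ ι′Φ as triangle functors, the induced equivalence extends Φ.*

*Proof.* The category K(ℰ) is the quotient of St(ℰ) by the ideal of maps factoring through 𝒩(ℰ). So Θ induces an additive equivalence, which we also denote by Θ.

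Since $\mathrm{Ext}^1_{\mathrm{Ch}(\mathcal E)}(Z,X)=\mathrm{Hom}_{\mathrm{St}(\mathcal E)}(Z,\Sigma X)$, we obtain natural isomorphisms

$$\theta:\mathrm{Ext}^1(Z,X)\to\mathrm{Ext}^1(\Theta Z,\Theta X).$$

An extension ξ is degreewise split if and only if its pullback along every map N → Z with N contractible is zero. Indeed, a degreewise split extension with contractible quotient splits. Conversely, pull back along the degreewise split epimorphism $\Delta((Z^j)_j)\to Z$.

Thus θ identifies the subgroups of degreewise split extensions. These extensions are classified by their connecting morphisms in the homotopy category. We get natural isomorphisms

$$\theta:\mathrm{Hom}_{K(\mathcal E)}(Z,X[1])\to\mathrm{Hom}_{K(\mathcal E')}(\Theta Z,(\Theta X)[1]).$$

By Yoneda's lemma, $\theta(\xi)=\eta_X\circ\Theta(\xi)$ for a natural isomorphism $\eta_X:\Theta(X[1])\to(\Theta X)[1]$ in K(ℰ′).

Up to isomorphism, every distinguished triangle of K(ℰ) comes from a degreewise split conflation X → Y → Z, with class ξ say. Then ΘX → ΘY → ΘZ is part of a distinguished triangle of St(ℰ′) with connecting class θ(ξ). Choose a conflation ΘX → Y′ → ΘZ of class θ(ξ). It is degreewise split. Comparing the two triangles in St(ℰ′) gives an isomorphism ΘY ≅ Y′ compatible with the maps from ΘX and to ΘZ. Therefore

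$$\Theta X\to\Theta Y\to\Theta Z\xrightarrow{\eta_X\Theta(\xi)}(\Theta X)[1]$$

is distinguished in K(ℰ′). So (Θ,η) is a triangle equivalence.

Finally, an isomorphism of triangle functors Θι ≅ ι′Φ carries θ(ξ) to the extension class determined by Φ(ξ), for every ξ: Z → X[1] in K(𝒫). Taking ξ to be the identity shows that its image in K(ℰ′) is compatible with η. ∎

### 2.2. A construction on dg categories

Let 𝒜 be a dg category with differential **d**. Define a dg category $\mathcal A^\varepsilon$ as follows.

An object (A,δ) is a family $(A_j)_{j\in\mathbb Z}$ of objects of 𝒜, with closed morphisms $\delta_j:A_j\to A_{j-1}$ of degree 1. No condition is imposed on $\delta_{j-1}\delta_j$.

A morphism (A,δ) → (B,δ) of degree r is an expression f + εg, where $f=(f_j:A_j\to B_j)$ and $g=(g_j:A_j\to B_{j-1})$ are families of degree r. Composition is given by treating ε as central with ε² = 0. The differential is

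$$\mathbf d(f+\varepsilon g)=\mathbf df+\varepsilon\big(\mathbf dg+\delta f-(-1)^rf\delta\big).$$

A dg functor F: 𝒜 → ℬ induces a dg functor $F^\varepsilon$ componentwise.

**Lemma 2.3.** *If F is a quasi-equivalence, so is* $F^\varepsilon$.

*Proof.* There is a natural exact sequence of complexes

$$0\to\prod_j\mathcal A(A_j,B_{j-1})\to\mathcal A^\varepsilon(A,B)\to\prod_j\mathcal A(A_j,B_j)\to0.\tag{2.2}$$

Products of quasi-isomorphisms of complexes of abelian groups are quasi-isomorphisms. So $F^\varepsilon$ is a quasi-isomorphism on Hom complexes.

Given (B,δ) in $\mathcal B^\varepsilon$, choose homotopy equivalences $f_j:FA_j\to B_j$. Since F is bijective on H¹ of Hom complexes, there are closed maps $\delta'_j:A_j\to A_{j-1}$ of degree 1 and maps $g_j$ of degree 0 with

$$f_{j-1}F(\delta'_j)-\delta_jf_j=\mathbf dg_j.$$

Then $f+\varepsilon g:F^\varepsilon(A,\delta')\to(B,\delta)$ is closed. By (2.2) it induces a quasi-isomorphism on $\mathcal B^\varepsilon(C,-)$ for every C. It is therefore invertible in $H^0\mathcal B^\varepsilon$. ∎

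Now take 𝒜 = C(𝒫). A chain map ΔQ → ΔQ′ has, in degree j, the form

$$(x,y)\mapsto(f_jx,\;g_jx+f_{j-1}y),$$

for unique and arbitrary maps $f_j:Q_j\to Q'_j$ and $g_j:Q_j\to Q'_{j-1}$. These compose like the expressions f + εg.

A complex of projective objects of Ch(ℰ) is therefore a sequence $(\Delta Q^i)_i$ with differential d + εδ, where d² = 0 and dδ + δd = 0. Putting $A_j=(Q_j^\bullet,d)$ gives a dg equivalence

$$C(\mathcal P)^\varepsilon\simeq C(\operatorname{Proj}\mathrm{Ch}(\mathcal E)).$$

The j-th row of the double complex attached to (A,δ) is $A_j\oplus A_{j-1}$, with differential $(x,y)\mapsto(dx,\delta_jx+dy)$. This is the cone of $\delta_j:A_j[-1]\to A_{j-1}$. Conflations in Ch(ℰ) are defined degreewise, so the double complex lies in 𝒯(Ch(ℰ)) if and only if every row lies in 𝒯(ℰ). Applying (2.1) to Ch(ℰ), we obtain a triangle equivalence

$$Z^0:\ \{(A,\delta)\in H^0(C(\mathcal P)^\varepsilon)\ :\ \mathrm{Cone}(\delta_j)\in\mathcal T(\mathcal E)\text{ for all }j\}\ \xrightarrow{\ \sim\ }\ \mathrm{St}(\mathcal E).\tag{2.3}$$

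### 2.3. Proof of Theorem 2.1

Choose a zigzag of quasi-equivalences inducing Φ. Replacing its members by their pretriangulated hulls, we may assume that all of them have shifts and cones. Transport 𝒯(ℰ) along the zigzag to a subcategory 𝒯 of each H⁰𝒜. At the far end this is 𝒯(ℰ′).

By Lemma 2.3, the dg categories $\mathcal A^\varepsilon$ form a zigzag of quasi-equivalences. They are pretriangulated because the first one is. The condition that all cones of the $\delta_j$ lie in 𝒯 is invariant under isomorphism in $H^0\mathcal A^\varepsilon$. It is preserved and reflected by each $F^\varepsilon$. Hence (2.3) gives a triangle equivalence Θ: St(ℰ) → St(ℰ′). We check the two hypotheses of Lemma 2.2.

*Contractible complexes.* If all $A_j$ lie in 𝒯(ℰ), then $Z^0(A,0)=\Delta((Z^0A_j)_j)$. Every object of ℰ is Z⁰ of a complex in 𝒯(ℰ). So under (2.3), 𝒩(ℰ) corresponds to the objects isomorphic to some (A,0) with all $A_j\in\mathcal T$. Each $F^\varepsilon$ preserves this class. It also reaches every object of the class, because homotopy equivalences $FA_j\to B_j$ give $F^\varepsilon(A,0)\cong(B,0)$. Thus Θ identifies 𝒩(ℰ) with 𝒩(ℰ′).

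*Compatibility with Φ.* For X in a member 𝒜 of the zigzag, let $s_j:X\to X[j+1]$ be the canonical closed invertible morphism of degree −j−1. Define a dg functor $c:\mathcal A\to\mathcal A^\varepsilon$ by

$$c(X)_j=X[j+1],\qquad\delta_j=s_{j-1}s_j^{-1},\qquad c(u)_j=(-1)^{(j+1)|u|}s_jus_j^{-1},$$

where c(u) has no ε-component. Dg functors commute canonically with shifts, so $F^\varepsilon c\cong cF$ as dg functors.

For 𝒜 = C(𝒫), the j-th row of c(X) is contractible. Its degree 0 term is $X^{j+1}\oplus X^j$, on which the differential is

$$(x,y)\mapsto\big((-1)^{j+1}dx,\ x+(-1)^jdy\big).$$

The kernel is identified with $X^j$ by $y\mapsto((-1)^{j+1}dy,y)$. So Z⁰c(X) is X with differentials $(-1)^{j+1}d^j$. Multiplication by $(-1)^{j(j+1)/2}$ in degree j identifies it naturally with X.

This is an isomorphism of exact functors Ch(𝒫) → Ch(ℰ) that preserve projectives. Hence Z⁰c ≅ ι as triangle functors, and likewise for ℰ′. It follows that Θι ≅ ι′Φ, and Lemma 2.2 completes the proof. ∎

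**Remark 2.4.** If F = D⊗−, then $F^\varepsilon$ tensors each row of a double complex with D. The extension therefore sends a complex G to $Z^0(D\otimes T_G)$, where $T_G$ is a complete resolution of G by projective complexes. This is the functor Ψ of [AHS, Theorem 5.3.9]. So Ψ extends the Iyengar–Krause equivalence.

## 3. Total acyclicity is preserved automatically

In this section and the next, Λ is right noetherian and Γ is left noetherian. We use the following known results.

**(F1)** [J], [N2, Propositions 7.12 and 7.14]. K(Proj Λ) is compactly generated. Up to isomorphism, its compact objects are the duals $P^*=\mathrm{Hom}_{\Lambda^{op}}(P,\Lambda)$, where P is a bounded above complex of finitely generated projective right modules with bounded cohomology. They form a category equivalent to $D^b(\operatorname{mod}\Lambda^{op})^{op}$.

**(F2)** [Kr1, Lemma 2.1 and Proposition 2.3]. K(Inj Γ) is compactly generated by the injective resolutions **i**N of finitely generated modules N, and $\mathrm{Hom}_K(\mathbf iN,Y)=\mathrm{Hom}_K(N,Y)$ for Y ∈ K(Inj Γ). Its compact objects are the injective resolutions of the objects of Dᵇ(mod Γ).

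**(F3)** [N1, Theorem 2.8]. For S commutative noetherian, the residue fields k(𝔭) generate D(S) as a localizing subcategory.

**(F4)** (Hua, Li and Zhang [HLZ]). If Λ is a Noether algebra and T is a totally acyclic complex of projectives, then $J\otimes_\Lambda T$ is acyclic for every injective right Λ-module J.

Since [HLZ] is a recent preprint, the appendix contains a proof of (F4).

**Proposition 3.1.** *Let Φ: K(Proj Λ) → K(Inj Γ) be any triangle equivalence. Assume that*

(i) *ΦΛ is isomorphic to a bounded complex, or*

(ii) *Λ and Γ are Noether algebras.*

*Then X is totally acyclic if and only if ΦX is.*

*Proof.* The functor Φ preserves coproducts and compact objects. So ΦΛ ≅ D, a bounded below injective resolution of an object of Dᵇ(mod Γ). In case (i) we take D bounded. Also $\Phi^{-1}(\mathbf i\Gamma)\cong P^*$ with P as in (F1). Let P → M be a surjective quasi-isomorphism onto a bounded soft truncation of P.

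**Step 1: two formulas.** Naturally in X,

$$H^nX\cong H^n\mathrm{Hom}_\Gamma(D,\Phi X),\qquad H^n\Phi X\cong H^n\mathrm{Hom}_\Lambda(P^*,X)\cong H^n(M\otimes_\Lambda X).\tag{3.1}$$

Only the last isomorphism needs comment. The complex $\mathrm{Hom}_\Lambda(P^*,X)$ is the product totalization of P⊗X. The kernel A of P → M is bounded above and acyclic, and so is each $A\otimes X^j$. Hence the product totalization of A⊗X is acyclic: a primitive of a cycle is constructed by descending induction on the A-degree.

**Step 2: preimages of injectives.** For a divisible abelian group U, put $E_U=\mathrm{Hom}_{\mathbb Z}(\Gamma,U)$. Every injective Γ-module is a summand of some $E_U$. Let $B_U$ be a bounded above projective resolution of $\mathrm{Hom}_{\mathbb Z}(M,U)$.

Every map from a complex X of projectives to a bounded above acyclic complex is null-homotopic, since X may be replaced by a bounded above brutal truncation. Therefore

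$$\mathrm{Hom}_K(X,B_U)\cong\mathrm{Hom}_K(X,\mathrm{Hom}_{\mathbb Z}(M,U))\cong\mathrm{Hom}_{\mathbb Z}(H^0(M\otimes X),U)\cong\mathrm{Hom}_K(\Phi X,E_U).$$

By Yoneda's lemma, $\Phi B_U\cong E_U$.

**Step 3: in case (i), $B_U$ is homotopy equivalent to a bounded complex of projectives.** Suppose that D vanishes in degrees above b. Let F be a free resolution of any Λ-module N.

Complexes vanishing above degree b are closed under cones and coproducts. So Φ sends each bounded brutal truncation of F to such a complex, up to isomorphism. The same then holds for their homotopy colimit F. For n > b we get

$$\mathrm{Ext}^n(B_U,N)=\mathrm{Hom}_K(B_U,F[n])=\mathrm{Hom}_K(E_U,\Phi F[n])=0.$$

Thus $B_U$ has finite projective dimension.

**Step 4: in case (ii), D and M have finite injective dimension locally on the base rings.** Let S be the base ring of Γ. For N ∈ mod Γ, write $\mathbf iN\cong\Phi(Q^*)$ with Q as in (F1). Then

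$$\mathrm{Ext}^n_\Gamma(N,D)\cong\mathrm{Hom}_K(Q^*,\Lambda[n])\cong H^nQ,$$

which vanishes for n ≫ 0.

Fix a prime 𝔭 of S. There are finitely many simple $\Gamma_{\mathfrak p}$-modules, and each is the localization of a finitely generated Γ-module. So there is n₀ such that $\mathrm{Ext}^n_{\Gamma_{\mathfrak p}}(N,D_{\mathfrak p})=0$ for all n > n₀ and all N of finite length.

The same vanishing follows for all finitely generated N by induction on dim N. Factor out the 𝔭-torsion, choose an N-regular element x ∈ 𝔭, and apply Nakayama's lemma to the long exact sequence of $0\to N\xrightarrow{x}N\to N/xN\to0$. Hence $D_{\mathfrak p}$ is homotopy equivalent to a bounded complex of injective $\Gamma_{\mathfrak p}$-modules. These modules are also injective over Γ.

If N is a finitely generated right Λ-module with resolution Q as in (F1), then

$$\mathrm{Ext}^n(N,M)\cong\mathrm{Hom}_K(P^*,Q^*[n])\cong H^n\Phi(Q^*),$$

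which vanishes for n ≫ 0. So the same argument applies to M.

**Step 5: four implications.** Put Y = ΦX. The proposition follows from (1)–(4).

(1) *If X is acyclic, then Hom(E,Y) is acyclic for all injective E.* By Step 2, $\mathrm{Hom}_K(E_U,Y[n])=\mathrm{Hom}_K(B_U,X[n])=0$.

(2) *If X is totally acyclic, then Y is acyclic.* In case (i), Step 3 gives $\mathrm{Hom}_K(Y,E_U[n])=\mathrm{Hom}_K(X,B_U[n])=0$. Take U = ℚ/ℤ.

In case (ii), let 𝔭 be a prime of the base ring of Λ. Step 4 gives a quasi-isomorphism $M_{\mathfrak p}\to J$, with J a bounded complex of injective right Λ-modules. Its cone is bounded and acyclic, so it stays acyclic after tensoring with X. By (F4), J⊗X is acyclic. Thus $(M\otimes X)_{\mathfrak p}$ is acyclic for every 𝔭, and (3.1) applies.

(3) *If Y is acyclic, then Hom(X,Q) is acyclic for all projective Q.* Indeed, ΦQ is a summand of a direct sum of copies of D, and such a sum is a bounded below complex of injectives.

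(4) *If Hom(E,Y) is acyclic for all injective E, then X is acyclic.* By (3.1) we must show that $Z=\mathrm{Hom}_\Gamma(D,Y)$ is acyclic. This is clear in case (i).

In case (ii), let $L\to S_{\mathfrak p}$ be a free resolution over S, with cone C. Since C is a bounded above acyclic complex of flat modules, its tensor product with any complex is acyclic. The complex $C\otimes_SD$ has injective terms, and

$$\mathrm{Hom}_\Gamma(N,C\otimes_SD)\cong C\otimes_S\mathrm{Hom}_\Gamma(N,D)$$

is acyclic for every finitely generated N. By (F2), $C\otimes_SD$ is contractible. Hence

$$\mathrm{RHom}_S(S_{\mathfrak p},Z)\cong\mathrm{Hom}_\Gamma(L\otimes_SD,Y)\simeq\mathrm{Hom}_\Gamma(D_{\mathfrak p},Y),$$

and this is acyclic by Step 4. It follows that $\mathrm{RHom}_S(k(\mathfrak p),Z)=0$ for all 𝔭. By (F3), Z is acyclic. ∎

## 4. Proofs of Theorems B and C

We use the standard dévissage principle: a coproduct-preserving triangle functor between compactly generated categories is an equivalence if it restricts to an equivalence on compact objects.

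### Proof of Theorem C

The first step is the argument of [IK]. The dg functor $D\otimes_\Lambda-$ maps C(Proj Λ) to C(Inj Γ) and preserves coproducts. For P as in (F1),

$$D\otimes_\Lambda P^*\cong\mathrm{Hom}_{\Lambda^{op}}(P,D),$$

because only finitely many terms occur in each degree. The right side is a bounded below complex of injectives representing RHom(P,D). So the functor is an equivalence on compact objects, and hence an algebraic equivalence. Now apply Proposition 3.1 and Theorem A. ∎

### Proof of Theorem B

The first assertion follows from Proposition 3.1 and Theorem A. The implication (a)⇒(b) is trivial, and (b)⇒(c) follows from (F1) and (F2).

**(c)⇒(a).** It suffices to construct an algebraic equivalence. Choose small full dg subcategories 𝒜 ⊂ C(Proj Λ) and ℬ ⊂ C(Inj Γ) representing all compact objects. By (c), both are dg enhancements of Dᵇ(mod Γ).

Canonaco, Neeman and Stellari [CNS, Theorem A] proved that the bounded derived category of any abelian category has a unique enhancement. Thus 𝒜 and ℬ are linked by a zigzag of quasi-equivalences. Extension of scalars gives such a zigzag between their dg categories SF(𝒜) and SF(ℬ) of semifree modules [Ke].

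Tensoring over 𝒜 with the inclusion of 𝒜 defines a dg functor SF(𝒜) → C(Proj Λ). Its values have projective terms because, as graded modules, they are direct sums of shifts of objects of 𝒜. It preserves coproducts and sends each representable module to the object representing it. By dévissage it is a quasi-equivalence. The same argument applies to SF(ℬ) → C(Inj Γ), since direct sums of injectives are injective. This gives the required zigzag.

Now let Λ = Γ = R be commutative.

**(d)⇒(c).** Let D be pointwise dualizing. It suffices to show that RHom(−,D) preserves Dᵇ(mod R), since biduality can then be checked locally. This is a lemma of Gabber (see [Co, §3.1]), and we recall a proof.

We show by noetherian induction on 𝔭 that C = RHom(R/𝔭,D) has bounded cohomology. Let K be the Koszul complex on generators of 𝔭. Choose f ∉ 𝔭 such that every $H_i(K)_f$ is free over $(R/\mathfrak p)_f$. Let s ≥ 0 be maximal with $H_s(K)_f\ne0$.

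For a prime 𝔮 ⊇ 𝔭 with f ∉ 𝔮, the complex $C_{\mathfrak q}$ has a top nonzero cohomology, in degree t say. Filtering K by its homology shows that $H^{t+s}\mathrm{RHom}(K,D)_{\mathfrak q}\neq0$. As RHom(K,D) is bounded, t is bounded independently of 𝔮. So $C_f$ is bounded.

By induction RHom(R/(𝔭,f),D) is bounded, so f acts bijectively on HⁿC for n ≫ 0. Hence $H^nC=H^nC_f=0$ for n ≫ 0.

**(c)⇒(d).** Let G be a contravariant triangle equivalence of Dᵇ(mod R), and put D = G(R). Then End(D) is commutative and Extⁿ(D,D) = 0 for n ≠ 0.

Let 𝔪 be a maximal ideal with residue field k. The groups Extⁿ(k,D) ≅ Hⁿ(G⁻¹k) vanish for almost all n, but not for all n. These properties pass by flat base change to $\hat D=D\otimes_R\hat R$, where $\hat R$ is the completion at 𝔪.

Let ω be a dualizing complex of $\hat R$, and put $L=\mathrm{RHom}(\hat D,\omega)$. By duality, Ext*(L,k) is nonzero and bounded. So L is represented by a nonzero minimal finite free complex, with extreme degrees a ≤ b.

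If a < b, a map $L^a\to L^b$ with a unit entry defines a chain map L → L[b−a]. By minimality it is not null-homotopic. This contradicts the vanishing of the self-extensions of $\hat D$.

So L is a shifted free module, and it has rank one because End(L) is commutative. Thus $\hat D$ is a shift of ω, and $\mathrm{RHom}(k,D_{\mathfrak m})$ is a shift of k. This property characterizes dualizing complexes over a local ring [Ha, V.3.4]. Hence $D_{\mathfrak m}$ is dualizing, and so are its localizations. ∎

**Examples.**

1. Let D be an injective resolution of a pointwise dualizing complex over R, and let Λ be a module-finite R-algebra. Then $\mathrm{Hom}_R(\Lambda,D)$ satisfies the hypotheses of Theorem C with Γ = Λ, because it represents the duality $\mathrm{RHom}_R(-,D)$.

2. Let A be Nagata's regular noetherian ring of infinite Krull dimension, and let R = A[x,y,z]/(x²,xy,y²,z²). Since A is pointwise dualizing over itself, K(GProj R) ≃ K(GInj R). The ring R has no dualizing complex and is not Gorenstein, so none of [AHS], [Ch], [WE] applies. The module R/(z) is Gorenstein projective and not projective.

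3. In finite Krull dimension, pointwise dualizing complexes are dualizing [Ha, V.8.2]. For such rings the hypothesis of [AHS, Theorem 5.3.9] is therefore necessary.

## 5. Rings that need not be noetherian

For any ring A, the inclusion K(Inj A) ⊂ K(A) has a left adjoint [BEIJR], and K(Proj A) ⊂ K(A) has a right adjoint [N2]. They restrict to an adjoint pair

$$\lambda:K(\operatorname{Proj}A)\rightleftarrows K(\operatorname{Inj}A):\rho.$$

The maps X → λX and ρY → Y are quasi-isomorphisms. On modules, λ and ρ give injective and projective resolutions.

**Corollary 5.1.** *If λ is an equivalence, it extends to a triangle equivalence K(GProj A) ≃ K(GInj A).*

*Proof.* Consider the dg category of chain maps u: X → Y, with X ∈ C(Proj A) and Y ∈ C(Inj A), that represent the reflection of X. Its Hom complexes are the usual homotopy fibres of

$$\mathrm{Hom}(X,X')\oplus\mathrm{Hom}(Y,Y')\to\mathrm{Hom}(X,Y').$$

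Its projection to C(Proj A) is a quasi-equivalence, since Hom(Y,Y′) → Hom(X,Y′) is a quasi-isomorphism. The other projection then induces λ. So λ is algebraic.

If X is acyclic and Q is projective, then $\mathrm{Hom}_K(X,Q[n])=\mathrm{Hom}_K(\lambda X,\mathbf iQ[n])=0$. So acyclic complexes of projectives are totally acyclic. The dual argument with ρ treats injectives. Since λ preserves and reflects acyclicity, Theorem A applies. ∎

This contains the equivalence of [WE], as we now check. Suppose that all left and right modules have Gorenstein flat dimension at most n. Then injective modules have flat dimension at most n [WE, §2].

Put $\mathcal U={}^\perp K(\operatorname{Inj}A)$ and $\mathcal V=K(\operatorname{Proj}A)^\perp$. The cone of X → λX lies in 𝒰, and the cone of ρY → Y lies in 𝒱. The functors are quasi-inverse if these cones lie in both classes. So it suffices to show that a complex C whose terms have flat dimension at most n lies in 𝒰 exactly when it lies in 𝒱.

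Both classes contain the totalizations of finite exact sequences of complexes, so we may assume that C has flat terms. Then C ∈ 𝒱 if and only if N⊗C is acyclic for all right modules N [N2, Theorem 8.6]. Every map from such a complex to a complex of cotorsion modules is null-homotopic [BCE, Theorem 5.3], so C ∈ 𝒰.

Conversely, let C ∈ 𝒰. Taking character duals shows that F⊗C is acyclic for every complex F of flat right modules. A Gorenstein flat module N has a flat coresolution N → F, whose cone is a union of bounded acyclic subcomplexes. Hence N⊗C is acyclic. Finite Gorenstein flat resolutions give the same for every N, so C ∈ 𝒱.

## Appendix. A proof of (F4)

The statement is due to [HLZ], and no novelty is claimed for it. Let Λ be module-finite over the commutative noetherian ring R.

Call a prime 𝔮 of R *m-small* if it is generated by m elements and $k(\mathfrak q)=S^{-1}(R/\mathfrak q)$ for a multiplicative set S ⊂ R of cardinality at most $\aleph_m$.

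**Lemma A.1.** *Let 𝔭 be a prime and n ≥ 0. There are m ≥ n and m-small primes* $\mathfrak q_w\supseteq\mathfrak p$*, indexed by the poset* $W=\omega_n\times\dots\times\omega_m$*, with two properties. All* $k(\mathfrak q_w)$ *have the same characteristic, and each f ∉ 𝔭 lies outside* $\mathfrak q_w$ *for all sufficiently large w.*

*Proof.* We use noetherian induction on 𝔭, for all n at once. Let H be the set of primes of height one over 𝔭.

If $|H|\le\aleph_n$, choose an element outside 𝔭 in each member of H. Inverting these elements turns R/𝔭 into k(𝔭). So 𝔭 is m-small for large m, and we take the constant family.

Otherwise, apply the induction hypothesis with n+1 to each member of H. There are only countably many pairs (m, characteristic). So one pair occurs for distinct primes $\mathfrak p_\alpha\in H$, $\alpha<\omega_n$. Combine their families into one indexed by $\omega_n\times(\omega_{n+1}\times\dots\times\omega_m)$.

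An element f ∉ 𝔭 lies in only finitely many $\mathfrak p_\alpha$. For every other α it lies outside the α-th family beyond some index $w_\alpha$. By regularity of $\omega_{n+1},\dots,\omega_m$, these $\aleph_n$ indices have a common upper bound. ∎

*Proof of (F4).* Let 𝒞 be the class of bounded complexes F of flat R-modules for which $\mathrm{Hom}_\Lambda(T,\Lambda\otimes_RF)$ is acyclic. It is closed under shifts, cones, summands and uniformly bounded products. It is invariant under quasi-isomorphisms, because Hom(T,−) sends bounded acyclic complexes to acyclic complexes. It contains the projective modules, and hence the flat modules of finite projective dimension.

Fix 𝔭, and take a family as in Lemma A.1, with common prime field k₀. Let $M_v$ be the Koszul complex on m generators of $\mathfrak q_v$, localized at the set S from the definition of smallness. Its cohomology consists of $k(\mathfrak q_v)$-vector spaces, and $H^0M_v=k(\mathfrak q_v)$. Its terms are direct limits of at most $\aleph_m$ free modules, so they have projective dimension at most m+1. For a set I, the complexes

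$$N_w=\bigoplus_{v\ge w}M_v^{(I)}\in\mathcal C$$

form an inverse system N under inclusion.

Since $|W|=\aleph_m$, the constant inverse system ℤ has a finite projective resolution L. Also, the derived limits of an eventually zero system vanish. Both facts are in [Mi]. Put Y = Tot Hom(L,N), which computes Rlim N. Each $\mathrm{Hom}(L_i,N)$ is a summand of a product of complexes $N_w$, so Y ∈ 𝒞.

Elements of 𝔭 act null-homotopically on each $M_v$, and hence on Y. Each f ∉ 𝔭 acts as a quasi-isomorphism on $N_w$ for large w, and hence on Y.

*For I large, Y is not acyclic.* Put $V_w=\bigoplus_{v\ge w}k_0^{(I)}$. Among inverse systems of k₀-vector spaces, the constant system k₀ has finite projective dimension, say e. So $\lim^eQ\ne0$ for some projective system Q. For I large, Q is a summand of V, and Rlim V ≠ 0.

Let G be a free ℤ-resolution of k₀ of length at most one. There are ℤ-linear chain maps $G\to M_v\to k_0$ whose composite is the augmentation. Taking sums shows that H(Rlim V) is a summand of H(Y). This proves the claim.

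Now let E = E(R/𝔭), and let K be the Koszul complex on generators of 𝔭. For F flat, the natural map

$$K\otimes F_{\mathfrak p}\to K\otimes\mathrm{Hom}_R(E,E\otimes F)\cong\mathrm{Hom}_R(K^*\otimes E,E\otimes F)$$

is a quasi-isomorphism. Indeed, E⊗F is injective and $H(K^*\otimes E)$ has finite length over $R_{\mathfrak p}$. This reduces the claim to F = R, where the map is $K\otimes R_{\mathfrak p}\to K\otimes\widehat{R_{\mathfrak p}}$.

Put Z = E⊗K⊗Y, a bounded complex of injectives. We obtain a quasi-isomorphism $K\otimes Y\to\mathrm{Hom}_R(E,Z)$ of bounded complexes of flat modules. Its source is a finite sum of shifts of Y. So $\mathrm{Hom}_R(E,Z)\in\mathcal C$, and Z is not acyclic.

Put $U=\mathrm{Hom}_R(\Lambda,E)\otimes_\Lambda T$. Then

$$\mathrm{Hom}_R(U,Z)\cong\mathrm{Hom}_\Lambda(T,\Lambda\otimes_R\mathrm{Hom}_R(E,Z))$$

is acyclic. With k = k(𝔭), it follows that $\mathrm{RHom}(k\otimes^{\mathbf L}U,Z)=0$.

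The lowest cohomology of Z is a nonzero 𝔭-torsion $R_{\mathfrak p}$-module, so RHom(k,Z) ≠ 0. Since $k\otimes^{\mathbf L}U$ is a sum of shifts of k, it must vanish. The complex $K_{\mathfrak p}$ has cohomology of finite length, so K⊗U is acyclic. The generators of 𝔭 act locally nilpotently on U, so removing them from K one at a time shows that U is acyclic.

Every injective right Λ-module is a summand of a direct sum of modules $\mathrm{Hom}_R(\Lambda,E(R/\mathfrak p))$. This proves (F4). ∎
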